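\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\DeclareMathOperator{\degen}{deg}

\title{Ladder operators for a rationally-extended oscillator from a
telescoping sum and spectra of the associated superintegrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the results of Marquette and Quesne on the rational
extension of the harmonic oscillator labelled by an even integer $m$. Their
lowering operator is written in closed form, and a telescoping sum shows that
the supercharge intertwines it with the $(m+1)$th power of the ordinary
annihilation operator. The polynomial Heisenberg algebra, all matrix elements,
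and the splitting of the eigenstates into $m+1$ unitary irreducible
representations follow from this identity, without any dressing chain or
Wronskian. The two associated superintegrable systems are treated together.
The finite-dimensional representations of their polynomial algebras are shown
to account for every level and its degeneracy, for all parameter values.
\end{abstract}

\section{INTRODUCTION}

Among the supersymmetric partners of the harmonic oscillator, the simplest
rational ones are obtained by inserting a single level, $m+1$ steps below the
ground state, where $m$ is even (see, e.g.,
Refs.~\cite{dubov, junker, fellows}). Their wavefunctions involve type III
Hermite exceptional orthogonal polynomials. If the oscillator ladder operators
are dressed with the supercharges in the usual way, the new level is left
isolated \cite{junker}. For two-dimensional superintegrable systems built from
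these potentials, the resulting algebra of integrals then fails to give the
full spectrum \cite{mq13a}.

Marquette and Quesne \cite{mq13} removed this defect. They found ladder
operators $c$, $c^{\dagger}$ of order $m+1$ that close a polynomial Heisenberg
algebra (PHA) with the Hamiltonian and arrange all its eigenstates into $m+1$
infinite-dimensional unitary irreducible representations (unirreps). With them
they obtained the complete spectrum of two superintegrable systems from
finite-dimensional unirreps. Their construction passes through a dressing
chain of $m$ auxiliary transformations, with singular intermediate
Hamiltonians.

Later derivations apply to multi-step extensions and use correspondingly
heavier tools. Those of Refs.~\cite{mq14, carinena} combine Crum's theorem
with the equivalence of state adding and state deleting, which is an identity
between Wronskians \cite{odake, ggm}. In Ref.~\cite{ggmm}, the same equivalence
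appears as the translation invariance of pseudo-Wronskians labelled by Maya
diagrams. Kasman and Milson \cite{kasman} (see also Ref.~\cite{mcintyre}) obtain
the lowering operators from stabilizer rings of points of the adelic
Grassmannian, after identifying the corresponding wave functions with
generating functions of the exceptional polynomials.

Here we prove the results of Ref.~\cite{mq13} using only the ordinary
oscillator and the Leibniz rule. The idea is to divide a power of the
annihilation operator by the supercharge and then to exchange the two factors.
Such an exchange is the classical transference of Burchnall and Chaundy
\cite{burchnall}, and it also underlies Ref.~\cite{kasman}. The factorization
itself is known as a consequence of the equivalence mentioned above
\cite{carinena, ggmm}. Our contribution is to start from it: the quotient can be
written down explicitly and checked in one line, after which the equivalence is
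not needed.

Section~II contains the construction of the ladder operators, their algebra,
and their action. Section~III deals with the two-dimensional systems, and
Sec.~IV with some final comments.

\section{LADDER OPERATORS FOR THE RATIONALLY-EXTENDED OSCILLATOR IN CLOSED FORM}

Let $m \ge 0$ be even, $q = m+1$, and
$h(x) = {\cal H}_m(x) = (-{\rm i})^m H_m({\rm i}x)$, where $H_m$ is the Hermite
polynomial. Then $h$ is positive on the real line, has leading term $(2x)^m$,
and satisfies $h'' + 2xh' = 2mh$. In terms of the oscillator operators
$a = d/dx + x$ and $a^{\dagger} = -d/dx + x$, with $[a, a^{\dagger}] = 2$, the
supercharges are
\begin{equation}
  A = - a^{\dagger} - \frac{h'}{h}, \qquad
  A^{\dagger} = - a - \frac{h'}{h} = - h^{-1} a h,
\end{equation}
and the partner Hamiltonians are
\begin{equation}
\begin{split}
  H^{(+)} &= A^{\dagger} A = - \frac{d^2}{dx^2} + x^2 + 2m + 1
      = a^{\dagger} a + 2q, \\
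  H^{(-)} &= A A^{\dagger} = H^{(+)} - 2 (\ln h)'' - 2.
\end{split}
\end{equation}
In particular, $A^{\dagger} H^{(-)} = H^{(+)} A^{\dagger}$. These operators have
rational coefficients without real poles. They therefore preserve the Schwartz
space, on which formal adjoints are true adjoints. Since principal symbols
multiply, a nonzero differential operator with rational coefficients may be
\emph{cancelled} from the left or from the right of an operator identity.

Put $E_{\nu} = 2(\nu+q)$ and $\mathbb{N} = \{0, 1, 2, \ldots\}$. The normalized
Hermite functions $\psi^{(+)}_{\nu}$, $\nu \in \mathbb{N}$, have energies
$E_{\nu}$ and obey
$a^{\dagger} \psi^{(+)}_{\nu} = \sqrt{2\nu+2}\, \psi^{(+)}_{\nu+1}$. The functions
\begin{equation}
  \psi^{(-)}_{\nu} = E_{\nu}^{-1/2} A \psi^{(+)}_{\nu} \quad
  (\nu \in \mathbb{N}), \qquad
  \psi^{(-)}_{-q} = {\cal N}\, \frac{e^{-x^2/2}}{h},  \label{eq:basis}
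\end{equation}
where ${\cal N} > 0$ is a normalization constant, are orthonormal
eigenfunctions of $H^{(-)}$ with energies $E_{\nu}$, because
$A^{\dagger} A = H^{(+)}$ and $A^{\dagger} \psi^{(-)}_{-q} = 0$. They are also
complete. Indeed, if $f \in L^2(\mathbb{R})$ is orthogonal to every
$A \psi^{(+)}_{\nu}$, the tempered distribution $A^{\dagger} f$ vanishes on all
Hermite functions. It is then zero, so that $f \propto \psi^{(-)}_{-q}$.

We now define the $(m+1)$th-order operator
\begin{equation}
  c = B A^{\dagger}, \qquad
  B = \sum_{k=0}^m (-1)^k \frac{h^{(k)}}{h}\, a^{m-k}.  \label{eq:c}
\end{equation}
As $[a, f] = f'$ for any function $f$ and $h^{(m+1)} = 0$, the sum
\begin{equation}
  a h B = \sum_{k=0}^m (-1)^k
  \bigl(h^{(k)} a^{q-k} + h^{(k+1)} a^{q-k-1}\bigr) = h a^q
  \label{eq:telescope}
\end{equation}
telescopes, as in repeated integration by parts. In other words,
$A^{\dagger} B = - a^q$, whence
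\begin{equation}
  A^{\dagger} c = - a^q A^{\dagger}, \qquad
  c^{\dagger} A = - A (a^{\dagger})^q.  \label{eq:key}
\end{equation}

Let us deduce from this that $H^{(-)}$, $c^{\dagger}$, and $c$ close the
$m$th-order PHA
\begin{equation}
\begin{split}
  & [H^{(-)}, c] = - 2q\, c, \qquad
    [H^{(-)}, c^{\dagger}] = 2q\, c^{\dagger}, \\
  & c^{\dagger} c = Q(H^{(-)}), \qquad c c^{\dagger} = Q(H^{(-)} + 2q),
\end{split}  \label{eq:PHA}
\end{equation}
where
\begin{equation}
  Q(E) = E \prod_{i=1}^m (E - 2q - 2i), \qquad \text{i.e.,} \qquad
  Q(E_{\nu}) = 2^q (\nu+q) \prod_{i=1}^m (\nu - i).  \label{eq:Q}
\end{equation}
The oscillator satisfies $a^q H^{(+)} = (H^{(+)} + 2q) a^q$ and
$a^q (a^{\dagger})^q = \prod_{i=0}^m (H^{(+)} - 2i)$. Equation (\ref{eq:key})
therefore gives
\begin{align}
  A^{\dagger} [H^{(-)}, c] &= - [H^{(+)}, a^q] A^{\dagger}
      = - 2q\, A^{\dagger} c, \\
  A^{\dagger} c c^{\dagger} A &= a^q H^{(+)} (a^{\dagger})^q
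      = H^{(+)} Q(H^{(+)} + 2q) = A^{\dagger} Q(H^{(-)} + 2q) A.
\end{align}
Cancelling $A^{\dagger}$ and $A$ yields the first and the last relation in
(\ref{eq:PHA}). The second is the adjoint of the first, and the third follows
by cancelling $c$ in $c c^{\dagger} c = Q(H^{(-)} + 2q) c = c\, Q(H^{(-)})$.

The action on the eigenstates is obtained just as directly. For
$\nu \in \mathbb{N}$, applying the second relation of (\ref{eq:key}) to
$\psi^{(+)}_{\nu}$ gives
\begin{equation}
  c^{\dagger} \psi^{(-)}_{\nu} = - \bigl[2^q (\nu+1)(\nu+2) \cdots (\nu+m)
  (\nu+2q)\bigr]^{1/2} \psi^{(-)}_{\nu+q}.  \label{eq:raise}
\end{equation}
Next, $A^{\dagger} \psi^{(-)}_0 = \sqrt{2q}\, \psi^{(+)}_0$ is annihilated by $a$,
so only the term $k=m$ of $B$ contributes to
$c \psi^{(-)}_0 = \sqrt{2q}\, 2^m m!\, \psi^{(+)}_0/h$. This is a positive
multiple of $\psi^{(-)}_{-q}$, and its squared norm is $Q(E_0) = 2^q q!$. Hence
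\begin{equation}
  c \psi^{(-)}_0 = (2^q q!)^{1/2} \psi^{(-)}_{-q}, \qquad
  c^{\dagger} \psi^{(-)}_{-q} = (2^q q!)^{1/2} \psi^{(-)}_0,  \label{eq:ground}
\end{equation}
the second equation being the image of the first under $c^{\dagger}$. As a
by-product, ${\cal N}^2 = 2^m m!/\sqrt{\pi}$. Finally,
$\|c \psi^{(-)}_{\nu}\|^2 = Q(E_{\nu})$ shows that
\begin{equation}
  c \psi^{(-)}_{\nu} = 0 \quad \Longleftrightarrow \quad
  \nu \in \{-q, 1, 2, \ldots, m\}.  \label{eq:kernel}
\end{equation}
The remaining matrix elements of $c$ are the adjoints of those in
(\ref{eq:raise}).

The set of labels $\{-q\} \cup \mathbb{N}$ is the disjoint union of the
progressions $r + q\mathbb{N}$, $r \in \{-q, 1, \ldots, m\}$. By
(\ref{eq:raise})--(\ref{eq:kernel}), each progression spans an invariant space
in which consecutive states are joined by nonzero matrix elements. The
energies being distinct, any nonzero invariant subspace of it contains one
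basis state, and so all of them. Thus the eigenstates of $H^{(-)}$ fall into
exactly $m+1$ infinite-dimensional unirreps of the PHA, with lowest states
(\ref{eq:kernel}). This completes the proof in one dimension.

Although it was not needed above, let us check that $c$ is the very operator
of Ref.~\cite{mq13}. Let $B_i$ denote the sum in (\ref{eq:c}) with $m$ replaced
by any $i \in \mathbb{N}$. The relation ${\cal H}_i' = 2i {\cal H}_{i-1}$ and
Eq.~(\ref{eq:telescope}), which does not depend on parity, give in turn
\begin{equation}
  B_i = a^i - \frac{{\cal H}_i'}{{\cal H}_i} B_{i-1}
  = \left(a + \frac{{\cal H}_{i-1}'}{{\cal H}_{i-1}}
    - \frac{{\cal H}_i'}{{\cal H}_i}\right) B_{i-1}.
\end{equation}
The last bracket is the auxiliary supercharge $\hat{A}_i$ of that paper. Since
$B_0 = 1$, we get $c = \hat{A}_m \cdots \hat{A}_1 A^{\dagger}$. For $m=2$, for
example,
\begin{equation}
  c = \left(a^2 - \frac{4x}{2x^2+1}\, a + \frac{4}{2x^2+1}\right) A^{\dagger},
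\end{equation}
and the three unirreps start at $\nu = -3$, 1, and 2.

\section{APPLICATION TO THE TWO-DIMENSIONAL SUPERINTEGRABLE SYSTEMS}

Take even integers $m_1, m_2 \ge 0$, put $q_j = m_j + 1$, and consider
\begin{equation}
  H = H_x + H_y, \qquad H_x = H^{(-)}_{m_1} - 2m_1 - 1, \qquad
  H_y = H^{(-)}_{m_2} - 2m_2 - 1,  \label{eq:H}
\end{equation}
where the two terms act on $x$ and $y$, respectively. The operators
$N_x = (H_x-1)/2$ and $N_y = (H_y-1)/2$ have the simple spectra
$\Sigma_j = \{-q_j\} \cup \mathbb{N}$, $j=1,2$. Allowing $m_2 = 0$ will let us
treat both systems of Ref.~\cite{mq13} at once. We use the integrals of
Ref.~\cite{marquette10} and, as in Ref.~\cite{mq14}, read their representations
from the one-dimensional ladders. The grouping of states is the one familiar
from Schwinger's two-oscillator model of $su(2)$.

Let $L = n_1 q_1 = n_2 q_2$ be any positive common multiple of $q_1$ and $q_2$,
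and set
\begin{equation}
\begin{split}
  & R_j = \bigl\{r + i q_j \bigm| r \in \{-q_j, 1, \ldots, m_j\},\
      0 \le i < n_j\bigr\}, \\
  & P_j(\nu) = 2^L \prod_{r \in R_j} (\nu - r).
\end{split}
\end{equation}
The set $R_j$ has one element in each residue class modulo $L$, and $\Sigma_j$
is the disjoint union of the progressions $r + L\mathbb{N}$, $r \in R_j$.
Iterating (\ref{eq:PHA}) and using (\ref{eq:Q}), we find
\begin{equation}
  (c_x^{\dagger})^{n_1} c_x^{n_1} = P_1(N_x), \qquad
  c_x^{n_1} (c_x^{\dagger})^{n_1} = P_1(N_x + L),  \label{eq:powers}
\end{equation}
and similarly for $y$. On $\Sigma_j$, the values of $P_j$ are therefore squared
norms, so that $P_j > 0$ on $\Sigma_j \setminus R_j$.

The operators
\begin{equation}
  K = \frac{H_x - H_y}{4L}, \qquad I_+ = (c_x^{\dagger})^{n_1} c_y^{n_2}, \qquad
  I_- = I_+^{\dagger}
\end{equation}
commute with $H$, because $I_{\pm}$ shifts $(N_x, N_y)$ by $\pm(L, -L)$. From
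(\ref{eq:powers}), they generate the polynomial algebra of order $2L-1$
\begin{equation}
\begin{split}
  & [K, I_{\pm}] = \pm I_{\pm}, \qquad I_+ I_- = F(K,H), \qquad
    I_- I_+ = F(K+1,H), \\
  & F(K,H) = P_1(N_x) P_2(N_y + L), \qquad
    N_{x}, N_{y} = \tfrac{1}{4}(H-2) \pm LK.
\end{split}  \label{eq:algebra}
\end{equation}
Moreover, $H$, $K$, and $I_+$ are algebraically independent, so that the system
is superintegrable. For in a polynomial relation $\sum_k f_k(H,K) I_+^k = 0$,
the terms shift $K$ by different amounts and must vanish separately. After
cancelling $I_+^k$, we see that $f_k$ vanishes on the joint spectrum, a linear
image of $\Sigma_1 \times \Sigma_2$ up to translation, and hence identically.

Every product eigenstate can be written in exactly one way as
\begin{equation}
  |r,s,p;n\rangle = \psi^{(-)}_{r+Ln}(x)\, \psi^{(-)}_{s+L(p-n)}(y), \qquad
  r \in R_1, \quad s \in R_2, \quad 0 \le n \le p.  \label{eq:states}
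\end{equation}
For fixed $(r,s,p)$, these $p+1$ states have distinct eigenvalues of $K$ and
the common energy
\begin{equation}
  E = 2(r + s + Lp + 1).  \label{eq:E}
\end{equation}
The operator $I_{\pm}$ changes $n$ by $\pm 1$, and the eigenvalue of $I_+ I_-$ is
the structure function
\begin{equation}
  \Phi(n) = P_1(r + Ln)\, P_2\bigl(s + L(p+1-n)\bigr),  \label{eq:Phi}
\end{equation}
which satisfies
\begin{equation}
  \Phi(0) = \Phi(p+1) = 0, \qquad \Phi(n) > 0 \quad (n = 1, \ldots, p).
  \label{eq:constraints}
\end{equation}
By the irreducibility argument of Sec.~II, each triple $(r,s,p)$ thus labels a
$(p+1)$-dimensional unirrep of (\ref{eq:algebra}). There are $L^2$ of them for
each $p \in \mathbb{N}$. Since the states (\ref{eq:states}) form an orthonormal
basis, \emph{$L^2(\mathbb{R}^2)$ is the orthogonal sum of these unirreps, each
triple occurring once}. They therefore give every energy level with its full
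degeneracy.

The same list results if one solves the constraints (\ref{eq:constraints})
algebraically \cite{bonatsos}, as was done in Ref.~\cite{mq13}. With $E$ and $u$
unknown, write
$\Phi(n) = F(u+n,E) = P_1(\alpha + Ln) P_2(\beta + L - Ln)$, where
$\alpha, \beta = \frac{1}{4}(E-2) \pm Lu$. No two roots of $P_j$ are congruent
modulo $L$, so the zeros at $n=0$ and $n=p+1$ come from different factors. If
the first comes from $P_1$, then $\alpha \in R_1$ and $\beta - Lp \in R_2$, which
is precisely (\ref{eq:E}) and (\ref{eq:Phi}). Otherwise
$\alpha + L(p+1) \in R_1$, and $N_x$ would have the eigenvalue
$\alpha \notin \Sigma_1$. Solutions of this second kind are unphysical; they are
the ones discarded in Ref.~\cite{mq13}.

To make the degeneracies explicit, put $E = 2N$. Counting the pairs
$(\nu_x, \nu_y) \in \Sigma_1 \times \Sigma_2$ with $\nu_x + \nu_y = N-1$ according
to which entries are negative, we get
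\begin{equation}
  \sum_{r+s+Lp = N-1} (p+1) = \max(N,0) + \chi_{N \ge -m_1} + \chi_{N \ge -m_2}
  + \chi_{N = -m_1-m_2-1},  \label{eq:deg}
\end{equation}
where $\chi$ is 1 if the condition holds and 0 otherwise. The number of
$(p+1)$-dimensional unirreps at this level is the coefficient of $t^{N-1-Lp}$
in $\rho_1(t) \rho_2(t)$, where
\begin{equation}
  \rho_j(t) = \sum_{r \in R_j} t^r
  = (1 - t^L) \left(t^{-q_j} + \frac{1}{1-t}\right).
\end{equation}
These are the multiplicities tabulated in special cases in Ref.~\cite{mq13}.

\subsection{One extended and one ordinary oscillator}

For $m_2 = 0$, we have $H_y = - d^2/dy^2 + y^2 - 2$ and $c_y = - a_y$. The first
system of Ref.~\cite{mq13} is therefore $H + 2$, with $m_1 = m$ and $L = q$. Here
$R_1 = \{-q, 1, \ldots, m\}$, while $R_2$ consists of the numbers $s = m-k$,
$k = 1, \ldots, q$. The $(m+1)^2$ unirreps of dimension $p+1$ have energies
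\begin{equation}
  E_1 = 2(qp + 1 - k), \qquad E_2 = 2[q(p+1) + l - k + 1],
\end{equation}
for $r = -q$ and $r = l \in \{1, \ldots, m\}$, respectively, and structure
functions
\begin{equation}
  \Phi(n) = 2^{2q} (qn + r + q) \prod_{i=1}^m (qn + r - i)
  \prod_{j=1}^{q} [q(p+1-n) + j - k].
\end{equation}
(In the preprint of Ref.~\cite{mq13}, the last product for $r=-q$ contains a
superfluous term $-m$.) By (\ref{eq:deg}) with $N$ replaced by $N-1$, the level
$2N$ of $H+2$ is simple for $-m \le N \le -1$ and has degeneracy $N+1$ for
$N \ge 0$. When $m=2$, for instance, the level 10 consists of the unirreps
$(r,s,p) = (-3,0,2)$, $(1,-1,1)$, and $(2,1,0)$, with $3+2+1 = 6$ states.

\subsection{Two extended oscillators}

The second system is (\ref{eq:H}) with $m_1 \ge m_2$ and $L = q_1 q_2$. Write
$r = q_1 a_3 + a_1$ and $s = q_2 a_4 + a_2$, where
$a_j \in \{-q_j, 1, \ldots, m_j\}$ for $j=1,2$, $0 \le a_3 \le m_2$, and
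$0 \le a_4 \le m_1$. The $(m_1+1)^2 (m_2+1)^2$ unirreps of dimension $p+1$ have
structure functions (\ref{eq:Phi}) and energies
\begin{equation}
  E = 2(q_1 q_2 p + q_1 a_3 + q_2 a_4 + a_1 + a_2 + 1).
\end{equation}
The four families $E_{11}$, $E_{12}$, $E_{21}$, $E_{22}$ of Ref.~\cite{mq13}
correspond to the four choices of sign for $(a_1, a_2)$. Equation
(\ref{eq:deg}) becomes
\begin{equation}
  \degen(2N) = \begin{cases}
    1 & \text{if $N = -m_1-m_2-1$ or $-m_1 \le N < -m_2$}, \\
    2 & \text{if $-m_2 \le N < 0$}, \\
    N+2 & \text{if $N \ge 0$}.
  \end{cases}
\end{equation}
That the unirreps reproduce the degeneracies, which was tested on examples in
Ref.~\cite{mq13}, thus holds for all even $m_1$ and $m_2$. It also holds for
the lower-order integrals obtained by taking for $L$ the least common multiple
of $q_1$ and $q_2$.

\section{CONCLUSION}

We have derived the ladder structure of the one-step rational extension of the
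harmonic oscillator from the single identity $A^{\dagger} B = - a^{m+1}$, which
holds because the $(m+1)$th derivative of a polynomial of degree $m$ vanishes.
The PHA and its matrix elements are inherited from the ordinary oscillator, and
no singular operator enters their derivation.

In two dimensions, sorting the quantum numbers by their residues modulo $L$
decomposes the Hilbert space into finite-dimensional unirreps of the algebra of
integrals. This gives the energies and degeneracies of both superintegrable
systems in one step. Multi-step and radial extensions, for which we refer to
Refs.~\cite{mq14, carinena, ggmm, kasman}, have not been considered here.

\begin{thebibliography}{99}

\bibitem{dubov} S.~Yu.~Dubov, V.~M.~Eleonskii, and N.~E.~Kulagin,
Sov.\ Phys.\ JETP {\bf 75}, 446 (1992).

\bibitem{junker} G.~Junker and P.~Roy, Phys.\ Lett.\ A {\bf 232}, 155 (1997).

\bibitem{fellows} J.~M.~Fellows and R.~A.~Smith,
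J.\ Phys.\ A {\bf 42}, 335303 (2009).

\bibitem{mq13a} I.~Marquette and C.~Quesne, ``New families of superintegrable
systems from Hermite and Laguerre exceptional orthogonal polynomials,''
arXiv:1211.2957.

\bibitem{mq13} I.~Marquette and C.~Quesne, ``New ladder operators for a
rational extension of the harmonic oscillator and superintegrability of some
two-dimensional systems,'' arXiv:1303.7150.

\bibitem{mq14} I.~Marquette and C.~Quesne, ``Combined state-adding and
state-deleting approaches to type III multi-step rationally-extended
potentials: applications to ladder operators and superintegrability,''
arXiv:1402.6380.

\bibitem{carinena} J.~F.~Cari\~nena and M.~S.~Plyushchay, ``ABC of ladder
operators for rationally extended quantum harmonic oscillator systems,''
arXiv:1701.08657.

\bibitem{odake} S.~Odake and R.~Sasaki, J.\ Phys.\ A {\bf 46}, 245201 (2013).

\bibitem{ggm} D.~G\'omez-Ullate, Y.~Grandati, and R.~Milson, ``Rational
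extensions of the quantum harmonic oscillator and exceptional Hermite
polynomials,'' arXiv:1306.5143.

\bibitem{ggmm} D.~G\'omez-Ullate, Y.~Grandati, Z.~McIntyre, and R.~Milson,
``Ladder operators and rational extensions,'' arXiv:1910.12648.

\bibitem{kasman} A.~Kasman and R.~Milson, ``The adelic Grassmannian and
exceptional Hermite polynomials,'' arXiv:2006.10025.

\bibitem{mcintyre} Z.~M.~McIntyre, A.~Kasman, and R.~Milson, ``Extended
coherent states,'' arXiv:2510.26338.

\bibitem{burchnall} J.~L.~Burchnall and T.~W.~Chaundy,
Proc.\ London Math.\ Soc.\ (2) {\bf 21}, 420 (1923).

\bibitem{marquette10} I.~Marquette, J.\ Phys.\ A {\bf 43}, 135203 (2010).

\bibitem{bonatsos} D.~Bonatsos, C.~Daskaloyannis, and K.~Kokkotas,
Phys.\ Rev.\ A {\bf 50}, 3700 (1994).

\end{thebibliography}

\end{document}
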